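\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\title[Product systems and semigroup crossed products]{Product systems and semigroup crossed products---a Fock module approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hossain and Sundar proved that a product system of full $C^*$-correspondences over the opposite of a right Ore semigroup with an order unit comes from an $E_0$-semigroup, and that, in the proper case, its reduced $C^*$-algebra is Morita equivalent to the resulting semigroup crossed product. We give short proofs of both statements. The $E_0$-semigroup acts on an inductive limit of copies of the stabilised Fock module, and the Morita equivalence follows from three operator identities. The proofs need neither the order unit nor properness.
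\end{abstract}

\maketitle

\noindent {\bf AMS Classification No. :} Primary 46L55; Secondary 46L08.

\tableofcontents

\section{Introduction}

In this paper, we simplify the passage from product systems to semigroup crossed products that was established by Hossain and Sundar (\cite{HS}). This passage consists of two steps:
\begin{enumerate}
\item realising a given product system as that of an $E_0$-semigroup, and
\item comparing its reduced $C^*$-algebra with the reduced crossed product of that $E_0$-semigroup.
\end{enumerate}
We carry out both steps by working with the Fock module and the right multiplication of the product system.

The first step has a long history. For Hilbert spaces and the semigroup $(0,\infty)$, it is a theorem of Arveson (\cite{Arv90}), of which short proofs were later given by Skeide (\cite{Ske06}) and by Arveson (\cite{Arv06}). Skeide settled the case of Hilbert modules over the semigroup $\bbn_0=\{0,1,2,\cdots\}$ in \cite{Ske_unit} and \cite{Ske_nonunital}. For Hilbert spaces, Sundar (\cite{Sundar}) treated Ore semigroups with an order unit by an induced construction, and normal subsemigroups of discrete groups by a further ultraproduct argument. The second step is modelled on the work of Muhly and Solel (\cite{MS}) on a single correspondence.

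\subsection{Main results}

In what follows, $P$ is a countable cancellative semigroup with identity $e$, $B$ is a separable $C^*$-algebra, and Hilbert $B$-modules, including the fibres of product systems, are countably generated. The remaining terminology is recalled in Section~\ref{sec-prelim}.

\begin{thm}\label{main_Morita}
Let $\cle$ be a full Hilbert $B$-module, and let $X$ be the product system over $P^{op}$ of an $E_0$-semigroup $\alpha$ over $P$ on $\cll_B(\cle)$. Then $C^*_{red}(X)$ is Morita equivalent to $\clk_B(\cle)\rtimes_{red}P$.
\end{thm}

This is \cite[Thm.~1.1]{HS}, where $\alpha$ is assumed to be of compact type. The proof there transfers covariant representations to $X$, builds a faithful left action of $C^*_{red}(X)$ on an induced module by way of the universal Toeplitz algebra, and identifies the image with the compact operators by an induction on words. We replace these three stages by the three identities of Lemma~\ref{identities}. The unitary underlying that lemma also appears in \cite{HS}, and the use of concrete ternary rings of operators in this context is familiar from the work of Eleftherakis, Kakariadis and Katsoulis (\cite{EKK}).

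\begin{thm}\label{main_existence}
Suppose that $P$ is a subsemigroup of a group $G$ with $PP^{-1}=G$. Then every product system $X$ over $P^{op}$ with coefficient algebra $B$ and with full fibres is isomorphic to the product system of an $E_0$-semigroup $\alpha$ over $P$ on $\cll_B(\cle)$, for some countably generated full Hilbert $B$-module $\cle$.
\end{thm}

This is \cite[Thm.~1.2]{HS}, where $P$ is also assumed to have an order unit, i.e.\ an element $a$ with $\bigcup_{n\geq 1}Pa^{-n}=G$. The proof there starts from Skeide's theorem for $\bbn_0$, which goes through an auxiliary product system over the multiplier algebra of the stabilisation of $B$. It then induces from $\{a^n:n\geq 0\}$ to $P$ by gluing modules over a coset space. We use neither Skeide's theorem nor induction, and obtain $\cle$ as a single inductive limit. Since no order unit is needed, Thm.~\ref{main_existence} covers the multiplicative semigroup of positive integers, a case left open in \cite[Remark~4.5]{HS}.

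The construction draws on several earlier ideas. Taking a limit along a unit vector goes back to Arveson (\cite{Arv89}, \cite{Arv06}; see also \cite{MuSu}), and is close in spirit to Laca's dilation of actions of Ore semigroups (\cite{Laca}). Skeide (\cite{Ske_unit}, \cite{Ske_nonunital}) used infinite multiples of a module to make up for the lack of unit vectors. Products of unit vectors along a cofinal sequence occur in Sundar's ultraproduct argument (\cite[Section~3]{Sundar}). What we add is the observation that \emph{any} isometric module maps $B^\infty\to X_r^\infty$ will do. They need not be adjointable, surjective or compatible with one another, and so they can be written down directly.

The two theorems combine as follows.

\begin{crlre}\label{main_corollary}
In the situation of Thm.~\ref{main_existence}, $C^*_{red}(X)$ is Morita equivalent to $\clk_B(\cle)\rtimes_{red}P$. If $X$ is proper, then $\alpha$ is of compact type, so that $P$ acts on $\clk_B(\cle)$ by non-degenerate endomorphisms.
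\end{crlre}

The applications to nuclearity, exactness and $K$-theory that form the second half of \cite{HS} are not reproved here; see Remark~\ref{final}.

The paper is arranged as follows. Section~\ref{sec-prelim} contains the definitions and the standard description of $E_0$-semigroups by right actions of product systems. Thm.~\ref{main_Morita} is proved in Section~\ref{sec-Morita}, and Thm.~\ref{main_existence} in Section~\ref{sec-existence}. These two sections are independent of each other, except for the proof of the corollary. We rely only on basic facts about $C^*$-algebras and Hilbert modules (\cite{Lance}).

We adopt the following notation.
\begin{itemize}
\item $[S]$ is the closed linear span of $S$, and $S$ is \emph{total} if $[S]$ is the whole space. Products of sets are formed elementwise.
\item Inner products are linear in the second variable, and $xy^*$ is the operator $z\mapsto x\ip{y}{z}$.
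\item $Y^\infty$ is the direct sum of countably many copies of the Hilbert module $Y$.
\item An \emph{isometry} of Hilbert modules is a module map that preserves inner products. It need not be adjointable. A surjective isometry is a unitary.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Product systems and their reduced $C^*$-algebras}

A \emph{product system} $X$ over $P^{op}$ with coefficient algebra $B$ is a family $\{X_s\}_{s\in P}$ of $B$-$B$-correspondences with an associative multiplication $X_s\times X_t\to X_{ts}$ that induces unitary bimodule maps $X_s\otimes_BX_t\to X_{ts}$. We require that $X_e=B$ and that multiplication by $X_e$, on either side, is the module action. All products of indices are taken in $P$. Thus,
\begin{equation}\label{product}
[X_sX_t]=X_{ts},\qquad \ip{uv}{u'v'}=\ip{v}{\ip{u}{u'}v'}
\end{equation}
for $u,u'\in X_s$ and $v,v'\in X_t$. We call $X$ \emph{proper} if $B$ acts on every $X_s$ by compact operators.

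On the Fock module $F:=\bigoplus_{t\in P}X_t$, each $u\in X_s$ defines an adjointable operator by
\[
\phi(u)(v\otimes\delta_t):=uv\otimes\delta_{ts}\qquad (v\in X_t).
\]
These operators generate the \emph{reduced $C^*$-algebra} $C^*_{red}(X)$. Note that $\phi(u)\phi(v)=\phi(uv)$.

\subsection{$E_0$-semigroups and their reduced crossed products}

Let $\cle$ be a full Hilbert $B$-module, and put $K:=\clk_B(\cle)$. An \emph{$E_0$-semigroup} over $P$ on $\cll_B(\cle)$ is a family $\alpha=\{\alpha_s\}_{s\in P}$ of unital $*$-endomorphisms with $\alpha_e=id$, $\alpha_s\alpha_t=\alpha_{st}$ and $[\alpha_s(K)\cle]=\cle$. It is of \emph{compact type} if $\alpha_s(K)\subset K$ for all $s$.

The \emph{product system of $\alpha$} has fibres $X_s:=\cle^*\otimes_{\alpha_s}\cle$. This is the internal tensor product over $K$, where $K$ acts on the second factor through $\alpha_s$. The inner product of $X_s$ and the multiplication $X_s\times X_t\to X_{ts}$ are
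\[
\ip{x^*\otimes y}{z^*\otimes w}=\ip{y}{\alpha_s(xz^*)w},\qquad
(x^*\otimes y)(z^*\otimes w)=x^*\otimes\alpha_t(yz^*)w,
\]
and $X_e$ is identified with $B$ through $x^*\otimes y\mapsto\ip{x}{y}$.

The \emph{reduced crossed product} $K\rtimes_{red}P$ is the $C^*$-algebra generated by the operators $V_s\pi(k)$, for $s\in P$ and $k\in K$, on $\ell^2(P)\otimes K$, where
\begin{equation}\label{regular}
\pi(k)(\delta_t\otimes y):=\delta_t\otimes\alpha_t(k)y,\qquad V_s(\delta_t\otimes y):=\delta_{ts}\otimes y.
\end{equation}
This is the definition used in \cite{HS}. It makes sense without the compact type assumption, because $\alpha_t(k)$ is a multiplier of $K$. As $K$ acts faithfully on $\cle$, the map $T\mapsto T\otimes 1$ represents $K\rtimes_{red}P$ faithfully on
\[
H:=\ell^2(P)\otimes\cle\cong(\ell^2(P)\otimes K)\otimes_K\cle.
\]
From now on, we regard $\pi(k)$ and $V_s$ as operators on $H$. They are given by Eq.~\ref{regular} with $y\in\cle$.

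\subsection{Right actions of product systems}

\begin{dfn}
A \emph{right action} of a product system $X$ on a Hilbert $B$-module $\cle$ is a family of bilinear maps $\cle\times X_s\ni(x,u)\mapsto xu\in\cle$, equal to the module action for $s=e$, such that for $x,y\in\cle$,
\begin{enumerate}
\item[(A1)] $\ip{xu}{yv}=\ip{u}{\ip{x}{y}v}$ whenever $u,v\in X_s$, and
\item[(A2)] $(xu)v=x(uv)$ whenever $u\in X_s$ and $v\in X_t$.
\end{enumerate}
The action is \emph{essential} if $[\cle X_s]=\cle$ for every $s\in P$.
\end{dfn}

By (A1), $\|xu\|\leq\|x\|\|u\|$, and $\sigma_s(x\otimes u):=xu$ defines an isometry $\sigma_s:\cle\otimes_BX_s\to\cle$. The action is essential exactly when every $\sigma_s$ is unitary. An essential action on a full module is what Skeide calls a left dilation. The next proposition is well known (\cite{MSS}, \cite[Section~2]{Ske_unit}), and we prove it to keep the paper self-contained.

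\begin{ppsn}\label{dictionary}
Let $\cle$ be a full Hilbert $B$-module.
\begin{enumerate}
\item The product system $X$ of an $E_0$-semigroup $\alpha$ on $\cll_B(\cle)$ has an essential right action on $\cle$ such that
\begin{equation}\label{implement}
\alpha_s(T)(xu)=(Tx)u\qquad(T\in\cll_B(\cle),\ x\in\cle,\ u\in X_s).
\end{equation}
\item If a product system $X$ has an essential right action on $\cle$, then Eq.~\ref{implement} defines an $E_0$-semigroup whose product system is isomorphic to $X$.
\end{enumerate}
\end{ppsn}

\textit{Proof.} (1). The canonical unitaries $\cle\otimes_B\cle^*\otimes_{\alpha_s}\cle\cong K\otimes_{\alpha_s}\cle\cong\cle$ show that the rule $x(y^*\otimes z):=\alpha_s(xy^*)z$ is well defined and satisfies (A1), and that $[\cle X_s]=\cle$. For $s=e$, it is the module action. Eq.~\ref{implement} holds since $T(xy^*)=(Tx)y^*$. For $u=y^*\otimes z\in X_s$ and $v=y'^*\otimes z'\in X_t$, both sides of (A2) equal $\alpha_{ts}(xy^*)\alpha_t(zy'^*)z'$.

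(2). Eq.~\ref{implement} describes the unital $*$-endomorphism $\alpha_s(T):=\sigma_s(T\otimes 1)\sigma_s^*$. We have $\alpha_e=id$ and $[\alpha_s(K)\cle]=[(K\cle)X_s]=\cle$. For $u\in X_s$ and $v\in X_t$, both $\alpha_t(\alpha_s(T))$ and $\alpha_{ts}(T)$ send $(xu)v$ to $(Tx)(uv)$. Hence, $\alpha$ is an $E_0$-semigroup.

The vectors $x^*\otimes yu$, with $x,y\in\cle$ and $u\in X_s$, are total in $\cle^*\otimes_{\alpha_s}\cle$, and
\[
\ip{x^*\otimes yu}{x'^*\otimes y'u'}=\ip{yu}{(x\ip{x'}{y'})u'}=\big\langle\ip{x}{y}u\,\big|\,\ip{x'}{y'}u'\big\rangle.
\]
So $\theta_s(x^*\otimes yu):=\ip{x}{y}u$ defines an isometry into $X_s$. It is onto because $\cle$ is full, and $\theta_e$ is the canonical identification. Finally, for $u\in X_s$ and $v\in X_t$, Eq.~\ref{implement} and (A2) give
\[
(x^*\otimes yu)(x'^*\otimes y'v)=x^*\otimes y\big(u\ip{x'}{y'}v\big),
\]
which $\theta_{ts}$ sends to $\ip{x}{y}u\ip{x'}{y'}v$. Thus $\theta$ is multiplicative and, in particular, consists of bimodule maps. \hfill $\Box$

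\section{The Morita equivalence}\label{sec-Morita}

In this section, we prove Thm.~\ref{main_Morita}. Let $\alpha$, $\cle$ and $X$ be as in that theorem, and let $X$ act on $\cle$ as in Prop.~\ref{dictionary}(1). For $x\in\cle$, define $R_x:F\to H$ by
\[
R_x(v\otimes\delta_t):=\delta_t\otimes xv\qquad(v\in X_t).
\]
This is the adjointable map $F\ni\xi\mapsto x\otimes\xi\in\cle\otimes_BF$ followed by the unitary $\bigoplus_t\sigma_t$. Hence, $R_x$ is adjointable, $\|R_x\|\leq\|x\|$, and
\[
R_x^*(\delta_t\otimes yv)=\ip{x}{y}v\otimes\delta_t.
\]

\begin{lmma}\label{identities}
For $x,y\in\cle$ and $u\in X_s$,
\[
R_x^*R_y=\phi(\ip{x}{y}),\qquad R_xR_y^*=\pi(xy^*),\qquad R_x\phi(u)=V_sR_{xu}.
\]
\end{lmma}

\textit{Proof.} The first identity is the formula for $R_x^*$. Let $z\in\cle$ and $v\in X_t$. By (A2) and Eq.~\ref{implement},
\begin{align*}
R_xR_y^*(\delta_t\otimes zv)&=\delta_t\otimes(x\ip{y}{z})v=\delta_t\otimes\alpha_t(xy^*)(zv),\\
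R_x\phi(u)(v\otimes\delta_t)&=\delta_{ts}\otimes(xu)v=V_sR_{xu}(v\otimes\delta_t).
\end{align*}
The vectors $\delta_t\otimes zv$ are total in $H$, and the vectors $v\otimes\delta_t$ are total in $F$. \hfill $\Box$

\medskip

\textit{Proof of Thm.~\ref{main_Morita}.} Write $\clc:=C^*_{red}(X)\subset\cll_B(F)$, $\clw:=K\rtimes_{red}P\subset\cll_B(H)$ and $\clr:=\{R_x:x\in\cle\}$. As $\cle$ is full and the action is essential, Lemma~\ref{identities} gives
\[
[\clr^*\clr]=\phi(B)\subset\clc,\qquad[\clr\clr^*]=\pi(K)\subset\clw,\qquad[\clr\phi(X_s)]=[V_s\clr].
\]
By the two inclusions, $[\clr\clc\clr^*]$ and $[\clr^*\clw\clr]$ are $C^*$-algebras. They contain the generators of $\clw$ and of $\clc$ respectively, because
\begin{align*}
[\clr\phi(X_s)\clr^*]&=[V_s\clr\clr^*]=[V_s\pi(K)],\\
[\clr^*V_s\pi(K)\clr]&=[\clr^*\clr\,\phi(X_s)\,\clr^*\clr]=[\phi(BX_sB)]=[\phi(X_s)].
\end{align*}
Therefore, $\clw\subset[\clr\clc\clr^*]$ and $\clc\subset[\clr^*\clw\clr]$. Substituting each inclusion into the other, we get
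\[
\clw\subset[\clr\clc\clr^*]\subset[\clr\clr^*\clw\clr\clr^*]\subset\clw,\qquad
\clc\subset[\clr^*\clw\clr]\subset[\clr^*\clr\clc\clr^*\clr]\subset\clc.
\]
So all these inclusions are equalities. Now $M:=[\clw\clr\clc]\subset\cll_B(F,H)$ is a closed $\clw$-$\clc$-bimodule with
\[
[MM^*]=[\clw\clr\clc\clr^*\clw]=\clw,\qquad[M^*M]=[\clc\clr^*\clw\clr\clc]=\clc.
\]
With the inner products $ST^*$ and $S^*T$, it is a $\clw$-$\clc$ imprimitivity bimodule. \hfill $\Box$

\section{Constructing the $E_0$-semigroup}\label{sec-existence}

In this section, we prove Thm.~\ref{main_existence}. Fullness of the fibres enters only through the following lemma. It is a weak form of a known absorption result (\cite[Prop.~7.4]{Lance}), and has a direct proof because we do not ask for adjointability.

\begin{lmma}\label{isometry}
For every full Hilbert $B$-module $Y$, there is an isometry $B^\infty\to Y^\infty$.
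\end{lmma}

\textit{Proof.} Since $Y$ is countably generated and $B$ is separable, $Y$ contains a total sequence $(y_i)$, which we scale so that $\sum_i\|y_i\|^2<\infty$. Put $y:=(y_i)\in Y^\infty$ and $h:=\ip{y}{y}$. A state of $B$ vanishing at $h$ would vanish at every $\ip{y_i}{y_i}$, and hence, by the Cauchy--Schwarz inequality, on $[\ip{Y}{Y}]=B$. So no state vanishes at $h$, i.e.\ $h$ is strictly positive. Consequently, $hB$, and with it $h^{1/2}B$, is dense in $B$ (\cite[Chapter~6]{Lance}).

The assignment $h^{1/2}b\mapsto yb$ preserves inner products, and thus defines an isometry $B\to Y^\infty$. The direct sum of countably many copies of it maps $B^\infty$ into $(Y^\infty)^\infty\cong Y^\infty$. \hfill $\Box$

\medskip

\textit{Proof of Thm.~\ref{main_existence}.} By Prop.~\ref{dictionary}(2), it is enough to construct an essential right action of $X$ on a countably generated full Hilbert $B$-module.

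\smallskip
\textit{Step 1: The stabilised Fock module.} Put $N_s:=X_s^\infty$ and $N:=\bigoplus_{s\in P}N_s$. For $\xi=(\xi_i)\in N_s$ and $u\in X_t$, let $\xi u:=(\xi_iu)\in N_{ts}$. By Eq.~\ref{product} and the injectivity of $s\mapsto ts$, this extends to a right action of $X$ on $N$, and
\begin{equation}\label{grading}
[N_sX_t]=N_{ts}.
\end{equation}

For each $r\in P$, Lemma~\ref{isometry} provides an isometry $w_r:N_e\to N_r$. The vectors $\xi u$, with $\xi\in N_e$ and $u\in X_s$, are total in $N_s$. By (A1), the formula
\[
S_r(\xi u):=w_r(\xi)u
\]
preserves their inner products, and so defines an isometry $N_s\to N_{sr}$. Since $s\mapsto sr$ is injective, these maps add up to an isometry $S_r:N\to N$. By (A2), it commutes with the action: $S_r(\eta v)=S_r(\eta)v$ for $\eta\in N$ and $v\in X_t$.

\smallskip
\textit{Step 2: The inductive limit.} Choose $r_1,r_2,\cdots\in P$ such that, for every $g\in G$,
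\begin{equation}\label{cofinal}
gr_1r_2\cdots r_m\in P\quad\textrm{for all large $m$}.
\end{equation}
If $P$ has an order unit $a$, the constant sequence $r_n=a$ will do. In general, list the countable group $G=PP^{-1}$ as $g_1,g_2,\cdots$, and choose $r_n\in P$ recursively so that $(g_nr_1\cdots r_{n-1})r_n\in P$. Let $\cle$ be the inductive limit of
\[
N\xrightarrow{\;S_{r_1}\;}N\xrightarrow{\;S_{r_2}\;}N\xrightarrow{\;S_{r_3}\;}\cdots.
\]
Thus, $\cle$ is a Hilbert $B$-module with isometries $\iota_n:N\to\cle$, for $n\geq 0$, such that $\iota_{n-1}=\iota_nS_{r_n}$ and the increasing union $\bigcup_n\iota_n(N)$ is dense. As $N$ is full and countably generated, so is $\cle$.

Since the connecting maps commute with the action, the rule $\iota_n(\eta)u:=\iota_n(\eta u)$ is well defined on this union, and it satisfies (A1) and (A2) there. It extends by continuity to a right action of $X$ on $\cle$.

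\smallskip
\textit{Step 3: The action is essential.} Let $s,t\in P$ and $n\geq 0$. Applying Eq.~\ref{cofinal} to $g=t^{-1}s(r_1\cdots r_n)^{-1}$, we find $m>n$ and $q\in P$ with $sr_{n+1}\cdots r_m=tq$. By Eq.~\ref{grading},
\[
\iota_n(N_s)\subset\iota_m(N_{sr_{n+1}\cdots r_m})=\iota_m([N_qX_t])\subset[\cle X_t].
\]
The subspaces $\iota_n(N_s)$ together are total in $\cle$. Hence, $[\cle X_t]=\cle$. \hfill $\Box$

\medskip

\textit{Proof of Corollary~\ref{main_corollary}.} Isomorphic product systems have isomorphic reduced $C^*$-algebras, so the first assertion follows from the two theorems. For $x,y\in\cle$ and $b\in B$, Lemma~\ref{identities} gives $\pi((xb)y^*)=R_x\phi(b)R_y^*$. Restricting to the summands indexed by $s$, we see that $\alpha_s((xb)y^*)$ factors, by adjointable maps, through the left action of $b$ on $X_s$. If $X$ is proper, this operator is therefore compact. As the operators $(xb)y^*$ are total in $K$, we conclude that $\alpha_s(K)\subset K$. Finally, $[\alpha_s(K)K]=K$ because $[\alpha_s(K)\cle]=\cle$. \hfill $\Box$

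\medskip

We close with a comment on the scope of the argument.

\begin{rmrk}\label{final}
The results of \cite{HS} and \cite{HS2} on nuclearity, exactness and $K$-theory of $C^*_{red}(X)$ are deduced from the corresponding results for semigroup crossed products. In these deductions, the order unit serves only to supply the $E_0$-semigroup and to ensure that $PP^{-1}=G$. By Corollary~\ref{main_corollary}, it can be replaced there by the condition $PP^{-1}=G$, with the other hypotheses unchanged. On the other hand, the existence of a sequence satisfying Eq.~\ref{cofinal} forces $PP^{-1}=G$. So our construction does not address the question, raised at the end of \cite{HS}, of whether Thm.~\ref{main_existence} holds for all quasi-lattice ordered semigroups.
\end{rmrk}

\end{document}
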